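# Counting Kibble-Zurek solitons in a one-dimensional Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose gas cooled through condensation at a finite rate chooses its phase in separate domains, and in elongated samples it is customary to assign a fixed number of grey solitons to each domain. Here we derive the soliton number from the nonlinear stochastic Gross-Pitaevskii equation on a ring, for weak noise and any damping, and prove that this rule fails. When the density heals, the mean number of solitons per unit length is $A\xi/\ell^2$, where $\ell$ is the domain size and $\xi$ the healing length. We give an exact formula for $A$ and show that the counts follow a compound Poisson law. For a ramp closed by a fixed deep quench, the Kibble-Zurek exponent is twice the accepted one.

---

A continuous phase transition crossed in a finite time $\tau_Q$ leaves behind domains whose size grows as a power of $\tau_Q$. This is the Kibble-Zurek mechanism (KZM) [1,2]. Zurek proposed that in an elongated Bose-Einstein condensate the domains turn into grey solitons, with a $\tau_Q$-independent number of solitons per domain [3]. The proposal was examined numerically [4,5]. Lamporesi *et al.* then measured a defect number proportional to $\tau_Q^{-1.38\pm0.06}$, with Poissonian counts [6], against predicted exponents of $1$ or $7/6$. Their defects were later identified as solitonic vortices [7], and the rule of Ref. [3] remained the reference prediction for solitons [8]. Analytical work has described the Gaussian stage of the quench and the topological defects at the zeros of the field [9–11], and nonlinear saturation has been treated rigorously for a real order parameter [12]. Counting statistics have been modelled by independent trials on the domains [13]. Grey solitons, however, are neither topological nor located at zeros, and to our knowledge their number has not been derived from an equation of motion. Here we derive it for a uniform one-dimensional gas, keeping the nonlinearity at all times.

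The result has a simple interpretation. Before it saturates, the order parameter traces a smooth random curve in the complex plane. Its typical phase gradient, $1/\ell$, is too gentle to make a deep soliton. A soliton needs a phase step within one healing length, so the curve must pass within a relative distance $\xi/\ell$ of the origin. This happens in a fraction of order $\xi/\ell$ of the domains.

We use the stochastic Gross-Pitaevskii equation, as in Ref. [4], on a ring of length $L$:
$$\partial_s\psi=c\left[\tfrac12\partial_x^2\psi+\varepsilon(s)\psi-|\psi|^2\psi\right]+\sqrt D\,\zeta,\qquad c=1+i\beta .\tag{1}$$
Here $\zeta$ is unit complex space-time white noise, the time $s$ is measured in damping times, and $\beta$, the inverse damping coefficient, is arbitrary. The field starts from $\psi=0$ at $s=-s_1$. The chemical potential follows the ramp $\varepsilon=s/\tau_Q$ up to a time $s_1\le\tau_Q$. A final cooling stage then sets $\varepsilon=1$ and removes the noise. The final density, sound speed and healing length $\xi=\varepsilon^{-1/2}$ all equal one.

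Let $g(s)=2\int_0^s\varepsilon$. We define a reference time $s_*>s_1$, the domain size $\ell$ and the observation time $t$ by
$$De^{g(s_*)}=4s_*^{3/2}\tau_Q^{-1/2},\qquad \ell=\sqrt{2s_*},\qquad t=s-s_* .\tag{2}$$
We work in the limit of slow ramps and weak noise,
$$\ell\to\infty,\qquad L/\ell\to\infty,\qquad s_1^2/\tau_Q\ge100\ln\ell,\qquad s_*-s_1\ge100\ln\ell .\tag{3}$$
The constant 100 is not optimized. The linearized field then has correlation function $\ell^2e^{2t}e^{-x^2/2\ell^2}$. The bulk density therefore saturates at $t\simeq-\ln\ell$, and by $t=0$ the remaining depressions have shrunk to the healing length.

We identify solitons by inverse scattering [14], as has been done for random optical pulses [15] and excited Bose gases [16]. If damping is stopped at time $t$, the subsequent Gross-Pitaevskii evolution conserves the spectrum of
$$\mathcal L=\begin{pmatrix}-i\partial_x&\psi\\ \bar\psi&i\partial_x\end{pmatrix}.\tag{4}$$
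An eigenvalue $\lambda\in(-1,1)$ represents a soliton of speed $|\lambda|$ and relative depth $1-\lambda^2$. For $0<v<1$, let $N(v,t)$ be the number of eigenvalues with $|\lambda|<v$. It counts the solitons whose contrast exceeds $1-v^2$.

One deterministic family describes the birth of all these solitons. For $p>0$ and real $q$, the equation
$$\partial_tU=c\left[\tfrac12\partial_x^2U+U-|U|^2U\right]\tag{5}$$
has a unique bounded solution on the line that behaves as $e^{ct}(px+iq)$ in the remote past (see Methods). Let $n_v(p,q,t)$ be the number of eigenvalues with $|\lambda|<v$ of the operator (4) built from this solution. Define
$$A(v,t)=\int n_v\,dm,\qquad dm=\frac2\pi\,p^2e^{-p^2}\,dp\,dq .\tag{6}$$

Our main result consists of four statements, valid for every fixed $\beta$, with the limit taken as in (3).

**(I) Mean number.** For every fixed $t$, one has $0<A(v,t)<\infty$ and
$$\langle N(v,t)\rangle=\left[A(v,t)+o(1)\right]L/\ell^{2}.$$

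**(II) Later times.** For every $\kappa>0$ there is a constant $C$ such that
$$\Big\langle\sup_{t\ge0}N(v,t)\Big\rangle\le CL\,\ell^{-2+\kappa}.$$

**(III) Statistics.** If $L/\ell^2\to\Omega\in(0,\infty)$, then for $0<h\le1$
$$\big\langle h^{N(v,t)}\big\rangle\to\exp\Big[\Omega\int(h^{n_v}-1)\,dm\Big].$$

**(IV) Early speed distribution.** Independently of the damping,
$$\lim_{t\to-\infty}e^{2t}A(v,t)=\frac2\pi\left[\frac{\arcsin v}{\sqrt{1-v^2}}-v\right].$$

The limits in (I) and (III) hold wherever the nondecreasing function $A(\cdot,t)$ is continuous, which excludes at most countably many $v$.

With units restored, (I) gives a soliton density $A\xi/\ell^2$, so the number per domain tends to zero. By (II), waiting longer never recovers a fixed number per domain. By (III), solitons are born in a Poisson number of independent events, each yielding $n_v$ of them. Events producing more than one soliton are the only source of deviation from a Poisson law.

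The dependence on the quench time follows from (2). Put $\Lambda=\ln(1/D)$ and assume $\ln\tau_Q\ll\Lambda\ll\tau_Q$. An uninterrupted ramp would saturate at $s\simeq\sqrt{\tau_Q\Lambda}$. Let the final stage begin at a fixed fraction $\theta\in(0,1)$ of this time. Then $s_*-s_1\simeq(1-\theta^2)\Lambda/2\ll s_1$, the conditions (3) on the quench hold, and
$$\frac{\langle N\rangle}{L}\simeq\frac{A(v,t)}{2\theta}\,(\tau_Q\Lambda)^{-1/2}.\tag{7}$$
The domain density is proportional to $(\tau_Q\Lambda)^{-1/4}$, as the KZM requires. The soliton exponent is twice as large.

The result also covers a ramp that levels off without a jump, at $\varepsilon=\mu=s_1/\tau_Q$. Rescaling to $\mu=1$ replaces $\tau_Q$ by $\mu^2\tau_Q$ and $D$ by $D\mu^{-3/2}$. If the ramp lasts as long as (3) permits, Eq. (2) gives $\mu^2\tau_Q\simeq\Lambda'=\ln(1/D\tau_Q^{3/4})\gg1$. Hence
$$\frac{\langle N\rangle}{L}\simeq\frac{A(v,t)}2\,\tau_Q^{-1/4}\Lambda'^{-3/4}.\tag{8}$$
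The power $1/4$ seen numerically in Ref. [4] reappears, because the healing length now grows with $\tau_Q$ too. The number of solitons per domain, $A/\sqrt{2\Lambda'}$, still tends to zero. Soliton counts therefore yield critical exponents only if the healing length at formation is also known.

The scope of these results is limited in three ways. First, the noise is weak and is absent in the final stage, so thermal solitons and non-mean-field critical behaviour are excluded. Second, quenches are compared at equal $t$, that is, after a hold of $\ln\ell+t$ damping times beyond saturation. Third, the gas is uniform and one-dimensional. For a harmonic trap we can offer only a scaling argument. Combining the density $\xi/\ell^2$, at fixed $\xi$, with the causal region of Ref. [3] changes the exponent $(1+2\nu)/(1+z\nu)$ into $(1+3\nu)/(1+z\nu)$, where $\nu$ and $z$ are the critical exponents. The values $1$ and $7/6$ become $5/4$ and $3/2$. These lie on either side of the measured $1.38$, but the comparison is not a test, since that experiment involved vortices and a non-uniform temperature [6–8].

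In conclusion, solitons left by a quench come from rare near-zeros of the growing order parameter. Their density is $A\xi/\ell^2$, and the family of solutions of Eq. (5) determines their speeds and counting statistics. A narrow ring trap with a fixed final cooling stage would be the natural place to look for the doubled exponent (7).

## METHODS SUMMARY

Weighted energy estimates show that the condensate heals wherever the linearized field is not exceptionally small. Near each exceptional point, the nonlinear field converges to a solution of Eq. (5). Dirichlet-Neumann bracketing reduces the eigenvalue count to a sum over these points, which Rice's formula evaluates. Level crossings of a Gaussian envelope go back to Rice [17], and a Poisson limit for near-zeros of random trigonometric polynomials was proved in Ref. [18]. Weighted estimates for Eq. (5) were developed in Ref. [19].

## METHODS

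**Local estimates.** We regard functions on the ring as periodic functions on the line. Equation (5) has a unique global bounded solution for bounded uniformly continuous data, and it is smooth at later times [19]. Constants written $C$, or implied by $\lesssim$, are independent of $L$ and of the quench parameters. They may depend on $\beta$, $v$, the observation time and a number $\delta\in(0,1/6]$. We take $\delta=1/6$ except in the proof of (II). Set
$$\eta=\sqrt\delta/|c|,\qquad\rho_y=e^{-\eta|x-y|},\qquad\|f\|_y^2=\int\rho_y|f|^2dx .$$

Let $\psi$ and $Y$ solve (5), and let $\phi$ solve it without the cubic term. Put $w=\psi-\phi$ and $d=\psi-Y$. Young's inequality gives
$$-2\,\mathrm{Re}\big[c|\psi|^2\psi\bar w\big]\le-2|\psi|^4+2|c||\psi|^3|\phi|\le C|\phi|^4,\tag{9}$$
$$-2\,\mathrm{Re}\big[c(|\psi|^2\psi-|Y|^2Y)\bar d\,\big]\le-2|d|^4+C\big(|Y||d|^3+|Y|^2|d|^2\big)\le-|d|^4+C'|Y|^2|d|^2 .$$
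Integrating by parts and using $|\rho_y'|\le\eta\rho_y$, we obtain
$$\frac{d}{dt}\|w\|_y^2\le3\|w\|_y^2+C\int\rho_y|\phi|^4,\tag{10}$$
$$\frac{d}{dt}\|d\|_y^2+\tfrac12\|d_x\|_y^2+\int\rho_y|d|^4\le\int\rho_y\big(2+\delta+C|Y|^2\big)|d|^2 .\tag{11}$$

Next let $\chi_t=cH$, where $H=\frac12\chi_{xx}+a(t)(1-|\chi|^2)\chi$ and $a>0$ is nondecreasing. The energy $\mathcal E^a_y[\chi]=\int\rho_y\big[|\chi_x|^2+a(1-|\chi|^2)^2\big]$ obeys
$$\frac{d\mathcal E_y^a}{dt}\le\int\rho_y\big(-4|H|^2+2\eta|c||\chi_x||H|\big)+\frac{\dot a}{a}\mathcal E_y^a\le\Big(\delta+\frac{\dot a}a\Big)\mathcal E_y^a .\tag{12}$$
We write $\mathcal E_y=\mathcal E_y^1[\psi]$. The same calculation without the weight shows that the total energy on the ring never increases. That energy is proportional to $\int_0^L\mathcal E_y\,dy$.

Taking $Y=0$ in (11), the quantity $X=\|\psi\|_y^2$ satisfies $\dot X\le3X-\eta X^2/2$. Thus $X\lesssim1$ after one time unit, for any initial data. Integrating (11) over any later unit interval gives an instant at which $\mathcal E_y\lesssim1$, and (12) carries this bound forward. After two time units, therefore,
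$$\mathcal E_y\lesssim1\quad\text{for all }y.\tag{13}$$
By Sobolev's inequality and parabolic regularity, $\psi$ and its derivatives are then uniformly bounded. For the quenched field this holds for all $t\ge t_0$, where $t_0=-30\ln\ell$.

**Seed field.** Let $\phi$ solve (1) with the same noise but without the cubic term, and set $Z(x,t)=e^{-ct}\phi(x,s_*+t)$. For $t_0\le t\le0$, this is a circular Gaussian field, stationary in $x$, with $Z_t=cZ_{xx}/2$ and
$$\langle Z(x,t)\bar Z(0,t)\rangle=De^{g(s_*)}\int_{-s_1}^{s_1}e^{-u^2/\tau_Q}K_{s_*+t-u}(x)\,du .$$
Here $K_\sigma(x)=L^{-1}\sum_ke^{ikx-k^2\sigma}$.

By (3), the weight concentrates on $|u|\lesssim\sqrt{\tau_Q}=o(s_*)$. For $u\le s_1/2$ we have $s_*+t-u\ge s_*/2$. The remaining range has relative weight at most $\ell^{-25}$, and there $s_*+t-u\ge1$. Since $|\partial_x^{2j}K_\sigma|\lesssim\sigma^{-j-1/2}$ for $\sigma\le L^2$, Eq. (2) gives
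$$\langle|\partial_x^jZ|^2\rangle\lesssim\ell^{2-2j},\qquad0\le j\le4 .\tag{14}$$
It also shows that the covariance of $Z(\ell x,0)/\ell$ tends to $e^{-x^2/2}$. The convergence is uniform in the distance $x$ along the ring and includes derivatives up to fourth order.

To bound $w=\psi-\phi$, integrate (9) over the ring and average. Since the noise cancels in $w$, throughout the quench
$$\partial_s\langle|w|^2\rangle\le2\varepsilon\langle|w|^2\rangle+C\langle|\phi|^2\rangle^2 .$$
The bound on $K_\sigma(0)$ gives $\langle|\phi|^2\rangle\lesssim D\ell\,e^{g(\max(s,0))}$. The elapsed time is at most $\ell^2$, so $\langle|w|^2\rangle\lesssim\ell^4D^2e^{2g(s)}$ for $0<s\le s_*$. Using (2) and $\tau_Q\ge1$,
$$\big\langle\|w(t_0)\|_y^2\big\rangle\lesssim\ell^{10}e^{4t_0}=\ell^{-5}e^{7t_0/2}.\tag{15}$$

We shall use the following pair of conditions at a point $y$:
$$|Z(x,t)-b|\le G\,(1+|x-y|+|t|)^2\ \ (t_0\le t\le0),\qquad\|w(t_0)\|_y^2\le e^{7t_0/2}.\tag{16}$$
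By (15), the second fails with probability $O(\ell^{-5})$. In the first, take $b=Z(y,0)$ and the smallest admissible $G$. Then
$$\langle G^4\mid b\rangle\lesssim(1+|b|/\ell)^4.\tag{17}$$
Indeed, $G$ is at most the supremum of $(|Z_x|+|Z_t|)/(1+|x-y|+|t|)$. By (14), the first and second space-time derivatives of $Z$ have conditional variances $O(1)$ and conditional means $O(|b|/\ell)$. Applying the embedding $W^{1,4}\subset C^0$ on unit squares and summing over the squares proves (17).

**Healing.**

*Lemma 1. Suppose that (16) holds and that $0<r=|b|\le e^{-t_0/2}$. At any fixed observation time $t$,*
$$\mathcal E_y(t)\lesssim(1+G^2)\,r^{-2+3\delta}.$$

*Proof.* By (13) we may assume that $r$ is large and $G\le r$. Equation (5) has the spatially uniform solution
$$Y(t)=F(e^{ct}b),\qquad F(u)=u\,(1+|u|^2)^{-c/2},$$
and $|F(u)-u|\lesssim|u|^2$. At $t_a=-2\ln r\ge t_0$, Eqs. (10) and (16) give
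$$\|w(t_a)\|_y^2\lesssim e^{7t_a/2}+r^4e^{4t_a}|t_a|^8 .$$
Adding the errors $\phi-e^{ct}b$ and $e^{ct}b-Y$, we find $\|d(t_a)\|_y^2\lesssim(1+G^2)r^{-4}\ln^8r$.

Let $t_b=-\ln r$. The integral of $|Y|^2$ up to $t_b+1$ is bounded. Hence (11) gives, on $[t_b,t_b+1]$,
$$\|d\|_y^2\lesssim\Theta,\qquad\Theta=(1+G^2)\,r^{-2+2\delta}.$$
Integrating (11) over this interval gives an instant at which also $\|d_x\|_y^2+\int\rho_y|d|^4\lesssim\Theta$.

The ratio $\chi=\psi/Y=1+d/Y$ solves the equation preceding (12) with $a=|Y|^2$. For $t\ge t_b$, this coefficient increases within $[\frac12,1]$. Thus $\mathcal E^a_y[\chi]\lesssim\Theta$ at the chosen instant, and (12) gives $\mathcal E_y^a[\chi]\lesssim\Theta r^\delta$ at the observation time. Finally, $1-|\psi|^2=(1-a)+a(1-|\chi|^2)$ and $1-a\lesssim r^{-2}$. Therefore $\mathcal E_y\lesssim\Theta r^\delta+r^{-4}$. ∎

**Birth profile.**

*Lemma 2. For $P,Q\in\mathbb C$, Eq. (5) has exactly one bounded solution $U_{P,Q}$, defined at all times, such that*
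$$\|U_{P,Q}-e^{ct}(Px+Q)\|_y^2\le C_{P,Q}\,e^{4t}(1+|y|)^4\qquad(t\le0,\ y\in\mathbb R).\tag{18}$$
*Let a sequence of solutions satisfy (16) at $y=0$, with $b$ and $G$ bounded, $t_0\to-\infty$, and $Z\to Px+Q$ locally uniformly. Then it converges to $U_{P,Q}$ locally in $C^1$.*

*Proof.* By (13), any such sequence has a convergent subsequence. Equation (10) gives
$$\|w(t)\|_y^2\le e^{\eta|y|+3t+t_0/2}+C\int_{t_0}^te^{3(t-t')}\int\rho_y|\phi|^4\,dx\,dt' .$$
By dominated convergence, the limit satisfies (18). A suitable sequence exists: start from $F(e^{ct_0}(Px+Q))$ at time $t_0$. It remains to prove uniqueness.

Let $d$ be the difference of two solutions satisfying (18), and put $X=\|d\|_0^2=O(e^{4t})$. By (18) and the derivative bounds, both solutions tend to zero uniformly on $|x|\le t^2$ as $t\to-\infty$. Splitting the integral in (11) at $|x|=t^2$ gives, at early times,
$$\dot X\le3X+Ce^{-\eta t^2}.$$
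Since $e^{-3t}X\to0$, it follows that $X$ decays faster than any exponential as $t\to-\infty$. But (11) also gives $\dot X\le CX$ at all times. Hence $X=0$. ∎

The solution $U_{P,Q}$ itself satisfies (16), with $b=Py+Q$, $G=|P|$ and any sufficiently early $t_0$. Lemma 1 therefore applies to it, and Lemma 2 shows that it depends continuously on $(P,Q)$. By uniqueness, $U_{0,Q}=F(e^{ct}Q)$. For $P\ne0$, uniqueness also shows that $U_{P,Q}$ is a translate and phase rotation of $U_{p,iq}$, where $p=|P|$ and $q=\mathrm{Im}(Q\bar P)/p$.

**Eigenvalue counting.** The number $N$ counts the eigenvalues of $\mathcal L^2$ below $v^2$. The quadratic form of $\mathcal L^2$ is
$$\int\big(|f'|^2+f^\dagger Vf\big)dx,\qquad V=\begin{pmatrix}|\psi|^2&-i\psi_x\\ i\bar\psi_x&|\psi|^2\end{pmatrix}.$$
Let $n^-(I)$ and $n^+(I)$ be its Dirichlet and Neumann counts on an interval $I$. By the min-max principle [20], the sum of $n^-$ over disjoint intervals bounds $N$ from below, and the sum of $n^+$ over a partition bounds it from above.

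Consider an interval of length between 1 and 2 that contains $y$. By Sobolev's inequality, the form on it is at least
$$\big(1-C\sqrt{\mathcal E_y}\,\big)\int\big(|f'|^2+|f|^2\big).$$
Thus $n^+=0$ if $\mathcal E_y\le e_0$, for some $e_0(v)>0$. In every case $n^+\lesssim1$, by (13). Call $y$ *unhealed* if $\mathcal E_y>e_0$. Subdividing any interval $I$ of length at least one gives
$$n^+(I)\lesssim\big|\{y\in I:\ y\text{ unhealed}\}\big|.\tag{19}$$

This proves (II). Indeed, (19) bounds $N$ by a constant times the total energy, which never increases. Lemma 1, together with (13), (15) and (17), gives
$$\langle\mathcal E_y(0)\rangle\lesssim\big\langle(1+|b|/\ell)^2|b|^{-2+3\delta}\big\rangle+\ell^{-5}\lesssim\ell^{-2+3\delta}.$$
It suffices to take $3\delta\le\kappa$.

For $U_{p,iq}$, Lemma 1 shows that $\mathcal E_y\to0$ at infinity, so the spectrum of $\mathcal L^2$ below 1 is discrete. It also confines the unhealed points to $|py+iq|\le C(1+p^2)$. By (19),
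$$n_v,\ n^\pm(I)\ \lesssim\ \frac{1+p^2}{p}\,\mathbf 1\{|q|\le C(1+p^2)\}.\tag{20}$$
This bound is integrable against $dm$, so $A<\infty$.

As $R\to\infty$, the count $n^-([-R,R])$ tends to $n_v$. Moreover, for any $v'>v$, eventually $n^+([-R,R])\le n_{v'}$. To see this, use a quadratic partition of unity that varies on $R/2<|x|<R$. It changes the form by $O(R^{-2})\int|f|^2$, and the outer piece contributes no eigenvalue below $v'^2$.

To prove $A>0$, note that $U_{p,0}$ is odd in $x$, by uniqueness. If $\mathcal Lf=0$ for this field, then $f(-x)$ solves the same equation with the same value at the origin. Every solution is therefore even. Suppose that $0$ is not an eigenvalue, so that $\mathcal L$ is invertible. Apply $\mathcal L^{-1}$ to a compactly supported function that is not orthogonal to all solutions of $\mathcal Lf=0$. The result cannot have compact support, so one of its tails is a nonzero solution that is square integrable at one end. Being even, that solution is an eigenfunction, a contradiction. Hence $n_v(p,0,t)\ge1$. By continuity, a compactly supported trial function gives $n_v\ge1$ on an open set of $(p,q)$.

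**Mean soliton number.** Fix $B>1$ and consider the points at which the curve $Z(x,0)$ enters the disc of radius $B$. Call such a crossing *isolated* if no other one lies within distance $\ell$. At a crossing, write $Z=Q$ and $Z_x=P$, and define $p,q$ as above.

At a fixed point, $Z$ and $Z_x$ are independent, with variances asymptotic to $\ell^2$ and $1$. Rice's formula [17,21] gives the intensity of crossings as their joint density, times the inward normal velocity, times the arc element. The last two factors combine to $p\,dq$. The intensity per unit length is therefore
$$\frac{1+o(1)}{\pi\ell^2}\;2pe^{-p^2}dp\;p\,dq=\frac{1+o(1)}{\ell^2}\,dm,\qquad|q|<B,\tag{21}$$
with a uniform Gaussian bound in $p$. The same formula shows that the field seen from a crossing is the Gaussian field conditioned on $(Q,P)$.

Under this conditioning, (14) implies that $Z\to Px+Q$ locally in probability. As in (17), $G$ stays bounded in probability.

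The crossing is also isolated with probability tending to one. On the scale $\ell$, the conditioned field converges in $C^2[-2,2]$ to a smooth Gaussian curve with a simple zero at the origin. Elsewhere its variance is $1-(1+x^2)e^{-x^2}>0$. A $C^1$ random planar curve with locally bounded one-point density almost surely avoids a given point (Bulinskaya's lemma [21]), so there is no other zero. Near the simple zero, the curve enters the disc only once.

Surround each isolated crossing $x_j$ by the window $I_j=[x_j-R,x_j+R]$. Let $\mathcal B$ be the set of unhealed points outside these windows. Bracketing and (19) give
$$\sum_jn^-(I_j)\le N\le\sum_jn^+(I_j)+C|\mathcal B| .\tag{22}$$

We first bound $\mathcal B$. Lemma 1, Eq. (17) and Chebyshev's inequality give
$$\Pr\big(y\text{ unhealed},\ |b|\ge B/2\big)\lesssim\ell^{-2}\int_{|b|\ge B/2}|b|^{-3}d^2b+\ell^{-5}\lesssim\frac1{B\ell^2}+\ell^{-5}.$$
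The event $|b|<B/2$ has probability $O(B^2/\ell^2)$. Conditioned on it, the field is again asymptotically a straight line. It then has an isolated crossing within distance $R$ unless $|Z_x|<2B/R$, which has probability $O(B^2/R^2)$. Hence
$$\limsup_{\ell\to\infty}\frac{\ell^2}L\langle|\mathcal B|\rangle\lesssim\frac1B+\frac{B^4}{R^2}.\tag{23}$$

We next treat the windows, each of which contributes $O(R)$ at most. Norms $\|\cdot\|_y$ centred within unit distance of each other are comparable. By (15), the mean number of isolated crossings at which the second condition (16) fails is thus $O(L\ell^{-5})$.

At the other crossings, Lemma 2 applies. Fix a small $\epsilon>0$. With probability tending to one, $n^\pm(I_j)$ lies between the corresponding counts for $U_{P,Q}$ at thresholds $v-\epsilon$ and $v+\epsilon$. For large $R$, these lie between $n_{v-2\epsilon}$ and $n_{v+2\epsilon}$, and (20) permits dominated convergence.

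Put $S_B=\sum_jn_v(p_j,q_j,t)$. Letting $\ell\to\infty$ and then $R\to\infty$ in (22) and (23) gives
$$\limsup_{\ell\to\infty}\frac{\ell^2}{L}\big\langle|N-S_B|\big\rangle\lesssim\frac1B+A(v+2\epsilon,t)-A(v-2\epsilon,t).\tag{24}$$
By (20) and (21), $\ell^2\langle S_B\rangle/L\to\int_{|q|<B}n_v\,dm$. Taking $\epsilon\to0$ and $B\to\infty$ proves (I).

**Counting statistics.** Let $L/\ell^2\to\Omega$, and sort the isolated crossings by their value of $n_v$. The joint factorial moments of order $k$ of these counts are given by the $k$-point Rice formula [21], integrated over points whose mutual distances exceed $\ell$.

On such configurations, the covariance matrix of the values $Z(x_i,0)/\ell$ is uniformly positive definite. For the limiting kernel $e^{-x^2/2}$, this follows from strict positive definiteness, decay at infinity and compactness. Uniform convergence of the covariance extends it to large $\ell$. The $k$-point intensity is therefore at most $C_{k,B}\,\ell^{-2k}$.

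Outside a vanishing fraction of the $k$-tuples, all mutual distances exceed $\ell^{3/2}$. There the cross-covariances tend to zero, the intensity factorizes into copies of (21), and each crossing is isolated with probability tending to one. The factorial moments thus converge to those of independent Poisson variables, with means $\Omega\,m\{n_v=i,\ |q|<B\}$ for $i=1,2,\dots$. Since $n_v$ is integrable,
$$\langle h^{S_B}\rangle\to\exp\Big[\Omega\int_{|q|<B}(h^{n_v}-1)\,dm\Big].$$
Together with (24), this proves (III).

**Speed distribution.** Uniqueness gives $U_{p,iq}(x,t)=e^{i\beta t}U_{p',iq'}(x,0)$, where $p'=pe^t$ and $q'=qe^t$. Therefore
$$e^{2t}A(v,t)=\frac2\pi\int_0^\infty pe^{-p^2}dp\int dq'\;p'\,n_v(p',q',0).$$
As $p'\to0$, the field near $x=u/p'$ converges in $C^1$ to the constant $F(u+iq')$, uniformly for bounded $u$. Only bounded $u$ contribute, by Lemma 1 and (19).

A constant field $F$ has $\frac{2R}\pi\sqrt{(v^2-|F|^2)_+}+O(1)$ Dirichlet or Neumann eigenvalues below $v^2$ on an interval of length $R$. Bracketing, with $p'\to0$ followed by $R\to\infty$, gives
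$$p'\,n_v(p',q',0)\to\frac2\pi\int\sqrt{\big(v^2-|F(u+iq')|^2\big)_+}\;du .$$
The bound (20) justifies dominated convergence. Since $|F(b)|^2=|b|^2/(1+|b|^2)$, the substitution $\sigma=|F|^2$ yields
$$\lim_{t\to-\infty}e^{2t}A(v,t)=\frac2\pi\int_0^{v^2}\frac{\sqrt{v^2-\sigma}}{(1-\sigma)^2}\,d\sigma=\frac2\pi\left[\frac{\arcsin v}{\sqrt{1-v^2}}-v\right].$$
This proves (IV). ∎

---

[1] T. W. B. Kibble, J. Phys. A **9**, 1387 (1976).

[2] W. H. Zurek, Nature **317**, 505 (1985).

[3] W. H. Zurek, Phys. Rev. Lett. **102**, 105702 (2009).

[4] B. Damski and W. H. Zurek, Phys. Rev. Lett. **104**, 160404 (2010).

[5] E. Witkowska, P. Deuar, M. Gajda and K. Rzążewski, Phys. Rev. Lett. **106**, 135301 (2011).

[6] G. Lamporesi, S. Donadello, S. Serafini, F. Dalfovo and G. Ferrari, Nature Phys. **9**, 656 (2013).

[7] S. Donadello *et al.*, Phys. Rev. Lett. **113**, 065302 (2014).

[8] S. Donadello *et al.*, Phys. Rev. A **94**, 023628 (2016).

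[9] G. D. Lythe, Phys. Rev. E **53**, R4271 (1996); E. Moro and G. Lythe, Phys. Rev. E **59**, R1303 (1999).

[10] P. M. Chesler, A. M. García-García and H. Liu, Phys. Rev. X **5**, 021015 (2015).

[11] I-K. Liu, J. Dziarmaga, S.-C. Gou, F. Dalfovo and N. P. Proukakis, Phys. Rev. Research **2**, 033183 (2020).

[12] M. Hairer, K. Lê and T. Rosati, Probab. Theory Relat. Fields **186**, 957 (2023).

[13] F. J. Gómez-Ruiz, J. J. Mayo and A. del Campo, Phys. Rev. Lett. **124**, 240602 (2020).

[14] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **37**, 823 (1973).

[15] S. A. Gredeskul, Yu. S. Kivshar and M. V. Yanovskaya, Phys. Rev. A **41**, 3994 (1990).

[16] A. K. Saha and R. Dubessy, arXiv:2210.09812; M. Ballu, R. Dubessy, A. Perrin, H. Perrin and A. Minguzzi, arXiv:2603.24832.

[17] S. O. Rice, Bell Syst. Tech. J. **27**, 109 (1948).

[18] O. Yakir and O. Zeitouni, arXiv:2006.08943.

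[19] P. Collet, Nonlinearity **7**, 1175 (1994); A. Mielke and G. Schneider, Nonlinearity **8**, 743 (1995).

[20] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.15.

[21] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), Chs. 3 and 6.
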